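\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sz}{\mathcal{S}_z}
\newcommand{\D}{\mathcal{D}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\qv}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Best constants for iterated It\^o integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best constants in the $L^p$ inequalities of Carlen and Kr\'ee (1991) for the iterated integrals of a continuous local martingale. For $p\ge2$, the upper constant for the $n$-th iterated integral is $\He_n(z)/n!$, where $\He_n$ is the Hermite polynomial and $z$ is the largest zero of the parabolic cylinder function of order $np$. We show that the same constant holds for the tensor-valued iterated integrals of a Hilbert space valued martingale, and for the Picard iterates of a stochastic differential equation. This extends the sharp inequality of Davis (1976) to every order. For real-valued martingales and every $p>0$, we express both the upper and the lower constant as extrema over an explicit family of three-point laws. If jumps are allowed, the best upper constant for $p\geq 2$ becomes $(1-1/p)(np)^n/n!$.
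\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $M$ be a real continuous local martingale with $M(0)=0$, and define its iterated integrals by
\[
I_0=1,\qquad I_n(t)=\int_0^t I_{n-1}(s)\,dM(s).
\]
For $n\ge1$ and $p>0$, let $c_{n,p}$ be the largest and $C_{n,p}$ the smallest constant such that
\begin{equation}\label{eq:CK}
c_{n,p}\,\big\|\qv{M}(t)^{n/2}\big\|_p\le\|I_n(t)\|_p\le C_{n,p}\,\big\|\qv{M}(t)^{n/2}\big\|_p
\end{equation}
for all such $M$ and all $t$ with $\E\qv{M}(t)^{np/2}<\infty$. Carlen and Kr\'ee \cite{CK} established inequalities of this form with constants whose logarithms are asymptotic to $-(n/2)\log n$. They used this factorial decay to study the $L^p$ convergence of the series $\sum_nI_n$, whose sum is the exponential martingale.

For $n=1$ the best constants were found by Davis \cite{Davis}, following work of Shepp \cite{Shepp} and Novikov \cite{Novikov} on square root boundaries. In particular, for $p\ge2$ the constant $C_{1,p}$ is the largest zero $z_p$ of the parabolic cylinder function $D_p$. Wang \cite{Wang} proved versions for conditionally symmetric martingales in Hilbert spaces, and Schachermayer and Stebegg \cite{SS} characterised the best constant in a related inequality for the maximal function. For $n\ge2$ there are extensions of \eqref{eq:CK} to local times \cite{Yan} and to rough path lifts \cite{FV}, and factorial moment bounds are used to control the truncation of signature expansions \cite{ABPR}. These works do not give best constants. To our knowledge, the problem of finding $c_{n,p}$ and $C_{n,p}$ for general $n$ has remained open.

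In dimension one, $I_n$ is a polynomial in $M$ and $\qv M$. This fails for a vector-valued martingale, whose second iterated integral already contains the L\'evy area. One can still apply a Burkholder--Davis--Gundy inequality once for each integration, but the resulting constant grows with $n$. The next result, proved in Section \ref{sec:proofs}, shows that this loss cannot be avoided by an argument which also applies to martingales with jumps.

\begin{Prop}\label{prop:jumps}
Let $p\ge2$. Let $M$ be a c\`adl\`ag local martingale in a Hilbert space with $M(0)=0$, and put $I_0=1$, $I_n(t)=\int_0^tI_{n-1}(s-)\otimes dM(s)$. Then
\begin{align*}
\Big\|\sup_{s\le t}|I_n(s)|\Big\|_p&\le\frac{(np)^n}{n!}\,\big\|[M](t)^{n/2}\big\|_p,\\
\|I_n(t)\|_p&\le\frac{p-1}{p}\,\frac{(np)^n}{n!}\,\big\|[M](t)^{n/2}\big\|_p .
\end{align*}
Both constants are optimal, already for real-valued $M$.
\end{Prop}

Our main result (Theorem \ref{thm:main}) is that for a \emph{continuous} local martingale in any Hilbert space, every $n\ge1$ and every $p\ge2$,
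\begin{equation}\label{eq:intro}
\|I_n(t)\|_p\le\frac{\He_n(z_{np})}{n!}\,\big\|\qv{M}(t)^{n/2}\big\|_p ,
\end{equation}
and that this constant equals $C_{n,p}$. The inequality remains true when the $n$ integrations are performed against different martingales, with predictable contractions inserted between them. We also obtain the exact exponential rate of $\sqrt{n!}\,C_{n,p}$ (Corollary \ref{cor:rate}).

The proof follows Burkholder's method of special functions \cite{Burk}. The new ingredient is a special function which is a \emph{sum} of $n$ functions, one for each level. Its It\^o differential contains no covariation between different levels, which is why the dimension plays no role. The remaining terms couple only neighbouring levels, and a monotonicity property shows that they are largest along the curve traced by the Hermite polynomials.

For real-valued martingales we also treat the lower constant and the exponents $p<2$. Theorem \ref{thm:three} identifies $c_{n,p}$ and $C_{n,p}$, for all $n$ and all $p>0$, through the extrema of an explicit function of three real variables. In these additional cases we obtain neither a closed form nor a statement in higher dimension.

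\subsection{Outline}

Section \ref{sec:prelim} fixes notations and proves two lemmas on the Hermite operator. In Section \ref{sec:special} we construct the special function and show that its drift is non-positive (Proposition \ref{prop:drift}). Section \ref{sec:chains} contains the sharp inequality and its consequences. Section \ref{sec:real} deals with real-valued martingales and arbitrary exponents. The proofs of Proposition \ref{prop:jumps} and Theorem \ref{thm:three} are given in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Filtrations satisfy the usual conditions and are otherwise arbitrary. Hilbert spaces are real and separable, with norm $|\cdot|$, and tensor products carry the Hilbert--Schmidt norm. We write $\|\xi\|_p=(\E|\xi|^p)^{1/p}$, and $W$ denotes a real Brownian motion. For a continuous local martingale $X$ in a Hilbert space, $\qv X$ is the scalar quadratic variation. Thus $|X|^2-\qv X$ is a local martingale, and
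\begin{equation}\label{eq:radial}
d\qv{|X|^2}\le4|X|^2\,d\qv X .
\end{equation}

We use the It\^o--Tanaka formula \cite[VI.1]{RY}: if $Y$ is a real continuous semimartingale with local times $\ell^y$, and $\psi$ is a difference of convex functions, then
\[
\psi(Y(t))=\psi(Y(0))+\int_0^t\psi'_-(Y)\,dY+\frac12\int_\R\ell^y(t)\,\psi''(dy).
\]
The absolutely continuous part of $\psi''$ contributes $\frac12\int_0^t\psi''(Y)\,d\qv Y$ to the last term, for any Borel version of its density.

\subsection{Hermite functions}

Put $\gamma(x)=e^{-x^2/2}$ and $Lu=u''-xu'$. Then
\begin{equation}\label{eq:lagrange}
\big(\gamma(wv'-vw')\big)'=\gamma\,(wLv-vLw).
\end{equation}
For $\lambda\in\R$, let $h_\lambda(x)=e^{x^2/4}D_\lambda(x)$. We recall from \cite[Ch.~12]{DLMF} that
\[
(L+\lambda)h_\lambda=0,\qquad h_\lambda'=\lambda h_{\lambda-1},\qquad h_\lambda(x)\sim x^\lambda\quad(x\to+\infty).
\]
For $\lambda\le0$ the function $h_\lambda$ is positive. For $\lambda>0$ it has a largest real zero $z_\lambda$, which is strictly increasing in $\lambda$. (If $\mu>\lambda$, integration of \eqref{eq:lagrange} shows that $h_\mu$ cannot be positive on all of $(z_\lambda,\infty)$.) Note that $z_1=0$.

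For an integer $k\ge0$, $h_k$ is the monic Hermite polynomial $\He_k$. We put
\[
H_k=\He_k/k!,\qquad\text{so that}\qquad H_k'=H_{k-1},\quad LH_k=-kH_k .
\]
If $z>z_n$, then $H_1,\dots,H_n$ are positive and increasing on $[z,\infty)$. For a real continuous local martingale starting at $0$, It\^o's formula gives
\begin{equation}\label{eq:hermite}
I_n=\qv M^{n/2}\,H_n\big(M/\qv M^{1/2}\big),
\end{equation}
where the right-hand side is read as a polynomial in $M$ and $\qv M$.

For $z>0$, denote by $\Sz$ the algebra of smooth functions on $[z,\infty)$ which, together with all their derivatives, grow at most polynomially. It contains every $h_\lambda$.

\begin{Lem}[Comparison]\label{lem:compare}
Let $v,w\in\Sz$ with $w>0$ and $wLv-vLw\le0$. Then $v/w$ is non-decreasing.
\end{Lem}

\begin{proof}
By \eqref{eq:lagrange}, the function $\gamma(wv'-vw')$ is non-increasing. It tends to $0$ at infinity, so it is non-negative.
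\end{proof}

\begin{Lem}\label{lem:dirichlet}
Let $\lambda>0$ and $z>\max(z_\lambda,0)$, and let $g\in\Sz$ be non-negative. There exists $P\in\Sz$ such that
\[
(L+\lambda)P=-g,\qquad P(z)=0,\qquad P'\ge0 .
\]
\end{Lem}

\begin{proof}
The function $h=h_\lambda$ is positive on $[z,\infty)$, and so is $h'=\lambda h_{\lambda-1}$. In particular $1/h\in\Sz$. Put $P=hJ$, where $J(z)=0$ and
\[
J'(x)=\frac1{\gamma(x)h(x)^2}\int_x^\infty gh\gamma\,dy=\frac1{h(x)^2}\int_0^\infty(gh)(x+s)\,e^{-xs-s^2/2}\,ds .
\]
The last expression shows that $J\in\Sz$. We have $(L+\lambda)P=(\gamma h^2J')'/(\gamma h)=-g$. Both $h$ and $J$ are non-negative and non-decreasing, so $P'\ge0$.
\end{proof}

\section{An additive special function}\label{sec:special}

Throughout this section we fix $n\ge1$ and $p\ge2$, and put
\[
\nu=np,\qquad z=z_\nu,\qquad r_k=H_k(z)\quad(1\le k\le n).
\]
Since $z>z_n\ge0$, each $r_k$ is positive, and $H_k$ is an increasing diffeomorphism from $[z,\infty)$ onto $[r_k,\infty)$.

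\subsection{Construction}

Define $P_{n+1}=0$ and
\[
P_n=p\,r_n^{p-1}\,\frac{h_{\nu-n}}{h_{\nu-n}(z)} .
\]
Then $P_n\in\Sz$ is positive and increasing. For $k=n-1,\dots,1$, let $P_k$ be the function constructed in Lemma \ref{lem:dirichlet} with $\lambda=\nu-k$ and $g=2P_{k+1}'$. All the $P_k$ are non-negative and non-decreasing, and
\begin{equation}\label{eq:system}
(L+\nu-k)P_k=-2P_{k+1}'\quad(1\le k\le n),\qquad P_k(z)=0\quad(1\le k<n).
\end{equation}

\begin{Def}[Level functions]\label{def:phi}
For $0\le r\le r_k$, put
\[
\varphi_k(r)=0\quad(k<n),\qquad \varphi_n(r)=r^p-r_n^p .
\]
Extend $\varphi_k$ continuously to $[0,\infty)$ by requiring that
\[
\varphi_k'(H_k(x))=P_k(x),\qquad x\ge z .
\]
\end{Def}

The values $P_k(z)$ were chosen so that $\varphi_k$ is $C^1$ on $[0,\infty)$. It is smooth on $[r_k,\infty)$, and $\varphi_k(r_k)=\varphi_k'(0)=0$. We write $\varphi_k''$ for the right derivative of $\varphi_k'$.

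\begin{Lem}[Monotonicity]\label{lem:mono}
Each $\varphi_k''$ is non-negative and non-decreasing on $[0,\infty)$. Moreover, for all $r\geq 0$,
\begin{equation}\label{eq:major}
\varphi_k(r)\ge0\quad(k<n),\qquad \varphi_n(r)\ge r^p-r_n^p .
\end{equation}
\end{Lem}

\begin{proof}
On $[z,\infty)$ put
\[
a_k=\varphi_k''\circ H_k=P_k'/H_{k-1}\ge0,\qquad a_{n+1}=0 .
\]
We show by downward induction that $a_k$ is non-decreasing. If $a_{k+1}$ is non-decreasing, then so is $P_{k+1}'=a_{k+1}H_k$. Differentiating \eqref{eq:system} gives
\[
(L+\nu-k-1)P_k'=-2P_{k+1}''\le0 .
\]
Take $v=P_k'$ and $w=H_{k-1}$. Since $Lw=-(k-1)w$ and $\nu\ge2n\ge2k$,
\[
wLv-vLw=-2wP_{k+1}''-(\nu-2k)\,vw\le0 .
\]
By Lemma \ref{lem:compare}, $a_k=v/w$ is non-decreasing. This proves all the assertions for $k<n$.

For $k=n$ it remains to compare the two sides of $r_n$. The function $w=H_n^{p-1}\in\Sz$ satisfies
\[
(L+\nu-n)w=(p-1)(p-2)H_n^{p-3}H_{n-1}^2\ge0 .
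\]
Lemma \ref{lem:compare} with $v=P_n$ shows that $P_n/w$ is non-decreasing. Its value at $z$ is $p$. Hence $\varphi_n'(r)\ge pr^{p-1}$ for $r\ge r_n$, with equality at $r_n$. This gives \eqref{eq:major}, and also $\varphi_n''(r_n)\ge p(p-1)r_n^{p-2}$. On $[0,r_n)$ the function $\varphi_n''(r)=p(p-1)r^{p-2}$ is non-decreasing, which completes the proof.
\end{proof}

\subsection{The drift inequality}

For $s=(s_1,\dots,s_n)\in[0,\infty)^n$, put $s_0=1$ and
\begin{equation}\label{eq:D}
\D(s)=\sum_{k=1}^n\Big(\beta_k(s_k)+\varphi_k''(s_k)\,s_{k-1}^2\Big),\qquad \beta_k(r)=\nu\varphi_k(r)-kr\varphi_k'(r).
\end{equation}

\begin{Prop}\label{prop:drift}
We have $\D\le0$ on $[0,\infty)^n$.
\end{Prop}

\begin{proof}
Each $\beta_k$ is constant on $[0,r_k]$: it equals $0$ if $k<n$, and $-\nu r_n^p$ if $k=n$. By Lemma \ref{lem:mono}, replacing every $s_k$ by $\max(s_k,r_k)$ does not decrease $\D(s)$. We may therefore assume that $s_k=H_k(y_k)$ with $y_k\ge z$.

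Let $a_k$ be as above, and put $b_k=\beta_k\circ H_k$ and $q_k=H_k^2$, so that $q_0\equiv1$. We have to show that
\[
F(y)=\sum_{k=1}^n\big(b_k(y_k)+a_k(y_k)\,q_{k-1}(y_{k-1})\big)
\]
is non-positive on $[z,\infty)^n$. (The value of $y_0$ is irrelevant.)

From $P_k=\varphi_k'\circ H_k$ and $LH_k=-kH_k$ we get
\[
(L+\nu-k)P_k=(\varphi_k'''\circ H_k)\,H_{k-1}^2+\beta_k'\circ H_k .
\]
Multiply by $H_{k-1}$, and use \eqref{eq:system} and $P_{k+1}'=a_{k+1}H_k$. This gives
\[
b_k'+a_k'\,q_{k-1}+a_{k+1}\,q_k'=0\qquad\text{on }[z,\infty).
\]
Consequently
\begin{equation}\label{eq:partial}
\partial_kF(y)=a_k'(y_k)\big(q_{k-1}(y_{k-1})-q_{k-1}(y_k)\big)+q_k'(y_k)\big(a_{k+1}(y_{k+1})-a_{k+1}(y_k)\big),
\end{equation}
where the second term is absent for $k=n$.

All these partial derivatives vanish on the diagonal, so $F(x,\dots,x)$ is a constant $c$. To find it, consider $u=\sum_k\varphi_k\circ H_k$. Since $u'=\sum_kP_kH_{k-1}$, we have $u\in\Sz$. Also $u(z)=0$ and
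\[
(L+\nu)u(x)=F(x,\dots,x)=c .
\]
Both $u$ and $h_\nu$ vanish at $z$, so \eqref{eq:lagrange} yields
\[
c\int_z^\infty h_\nu\gamma\,dx=\int_z^\infty\gamma\,(h_\nu Lu-uLh_\nu)\,dx=0 .
\]
As $h_\nu>0$ on $(z,\infty)$, we conclude that $c=0$.

It follows that
\begin{equation}\label{eq:defect}
F(y)=-\sum_{k=2}^n\int_{y_{k-1}}^{y_k}\big(q_{k-1}(x)-q_{k-1}(y_{k-1})\big)\,a_k'(x)\,dx .
\end{equation}
Indeed, both sides vanish on the diagonal and have the partial derivatives \eqref{eq:partial}. Since $q_{k-1}$ is increasing and $a_k'\ge0$, each oriented integral in \eqref{eq:defect} is non-negative, whichever of its endpoints is larger.
\end{proof}

\section{Sharp inequalities for chains of martingales}\label{sec:chains}

The only property of iterated integrals that we need is a bound on the quadratic variation of each level in terms of the previous one.

\begin{Def}[Chains]\label{def:chain}
Let $V$ be a continuous, adapted, non-decreasing process with $V(0)=0$. A \emph{chain controlled by $V$} is a sequence $X_1,\dots,X_n$ of continuous local martingales starting at $0$, with values in Hilbert spaces $\HH_1,\dots,\HH_n$, such that
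\[
d\qv{X_k}\le|X_{k-1}|^2\,dV\qquad(1\le k\le n),
\]
where $X_0\equiv1$.
\end{Def}

\begin{Eg}\label{eg:signature}
Let $M$ be a continuous local martingale in $\HH$ with $M(0)=0$. The iterated integrals $I_k=\int I_{k-1}\otimes dM$, with values in $\HH^{\otimes k}$, form a chain controlled by $\qv M$.

More generally, let $M_1,\dots,M_n$ be continuous local martingales with $d\qv{M_k}\le dV$, and let $K_1,\dots,K_n$ be predictable processes of linear contractions. Then the processes $X_k=\int K_k(X_{k-1}\otimes dM_k)$ form a chain controlled by $V$.
\end{Eg}

\begin{Thm}[Sharp inequality for chains]\label{thm:main}
Let $n\ge1$ and $p\ge2$. For every chain controlled by $V$ and every $t\ge0$,
\begin{equation}\label{eq:main}
\|X_n(t)\|_p\le\frac{\He_n(z_{np})}{n!}\,\big\|V(t)^{n/2}\big\|_p .
\end{equation}
The constant is optimal for the iterated integrals of stopped real Brownian motion. In particular, \eqref{eq:intro} holds and
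\[
C_{n,p}=\frac{\He_n(z_{np})}{n!}.
\]
\end{Thm}

\begin{proof}
We use the notations of Section \ref{sec:special}, in which the constant is $r_n$. We may assume that $\E V(t)^{\nu/2}<\infty$. Fix $\varepsilon>0$ and put
\[
T=\varepsilon+V,\qquad s_k=|X_k|\,T^{-k/2},\qquad U=T^{\nu/2}\sum_{k=1}^n\varphi_k(s_k).
\]
Then $U(0)\le0$, and \eqref{eq:major} gives
\begin{equation}\label{eq:Umajor}
U\ge|X_n|^p-r_n^p\,T^{\nu/2}.
\end{equation}

Let $\psi_k(y)=\varphi_k(\sqrt y)$ for $y\geq 0$. By Lemma \ref{lem:mono}, $\varphi_k'$ is convex, and it vanishes at $0$. Hence $\psi_k'(y)=\varphi_k'(\sqrt y)/(2\sqrt y)$ is non-decreasing. It is also continuous on $[0,\infty)$ and smooth off $\{0,r_k^2\}$, hence locally absolutely continuous. Extend $\psi_k$ to $\R$ by its tangent at $0$. We can choose a version $\psi_k''\ge0$ such that
\[
2\psi_k'(y)+4y\,\psi_k''(y)=\varphi_k''(\sqrt y)\qquad\text{for all }y\ge0 .
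\]
Apply the It\^o--Tanaka formula to $\psi_k$ and $Y_k=|X_k|^2T^{-k}$. The finite variation part of $T^{\nu/2}\varphi_k(s_k)=T^{\nu/2}\psi_k(Y_k)$ has differential
\[
\tfrac12T^{\nu/2-1}\beta_k(s_k)\,dV+T^{\nu/2-k}\psi_k'(Y_k)\,d\qv{X_k}+\tfrac12T^{\nu/2-2k}\psi_k''(Y_k)\,d\qv{|X_k|^2}.
\]
By \eqref{eq:radial}, and then by Definition \ref{def:chain}, the sum of the last two terms is at most
\[
\tfrac12T^{\nu/2-k}\varphi_k''(s_k)\,d\qv{X_k}\le\tfrac12T^{\nu/2-1}\varphi_k''(s_k)\,s_{k-1}^2\,dV .
\]
Summing over $k$, we find that the finite variation part of $U$ has differential at most $\frac12T^{\nu/2-1}\D(s)\,dV$. This is non-positive by Proposition \ref{prop:drift}.

In view of \eqref{eq:Umajor}, there is thus a continuous local martingale $N$ with $N(0)=0$ and
\[
|X_n|^p\le r_n^p\,(\varepsilon+V)^{\nu/2}+N .
\]
Localisation and Fatou's lemma give $\E|X_n(t)|^p\le r_n^p\,\E(\varepsilon+V(t))^{\nu/2}$. Letting $\varepsilon\downarrow0$ proves \eqref{eq:main}.

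For optimality we use a square root boundary, as in \cite{Davis,Novikov,Shepp}. Let
\[
\sigma=\inf\{t\ge1:\ W(t)\le z\sqrt t\},\qquad G=\{W(1)>z\}.
\]
The time $\sigma$ is almost surely finite, and equals $1$ off $G$. For $t\ge1$, the process
\[
\mathbf 1_G\,(t\wedge\sigma)^{\nu/2}\,h_\nu\big(W(t\wedge\sigma)/\sqrt{t\wedge\sigma}\big)
\]
is a local martingale, bounded by a constant times $\sup_{s\le\sigma}|W(s)|^\nu$. It has positive mean at $t=1$ and tends to $0$ as $t\to\infty$. So this supremum is not integrable, and the Burkholder--Davis--Gundy inequality gives $\E\sigma^{\nu/2}=\infty$.

Take $M=W(\cdot\wedge\sigma)$ and $t\ge1$. On $G$ we have $M(t)\ge z\sqrt{t\wedge\sigma}$, hence $I_n(t)\ge r_n(t\wedge\sigma)^{n/2}$ by \eqref{eq:hermite}. Therefore
\[
\E|I_n(t)|^p\ge r_n^p\,\big(\E\qv M(t)^{\nu/2}-1\big).
\]
The expectation on the right is finite and tends to infinity with $t$, so no constant smaller than $r_n$ is possible.
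\end{proof}

\begin{Rem}
For $n=1$ the constant is Davis's constant $z_p$. When $np$ is an integer, it is an algebraic number. For example, $z_4^2=3+\sqrt6$ gives $C_{2,2}=1+\sqrt6/2$. This value can be checked independently: the identity $\E I_2^2=\E M^4/6$ and Davis's theorem give $C_{2,2}=z_4^2/\sqrt6$.
\end{Rem}

The following result refines the asymptotics in \cite{CK} and makes the upper bound independent of the dimension.

\begin{Cor}[Exact rate of decay]\label{cor:rate}
Let $p\ge2$ and $w=\sqrt p+\sqrt{p-1}$. Then
\[
\lim_{n\to\infty}\big(\sqrt{n!}\;C_{n,p}\big)^{1/n}=w\,e^{\sqrt p/w}.
\]
\end{Cor}

\begin{proof}
We have $z_m\sim2\sqrt m$ along the integers \cite[\S6.32]{Szego}. Since $z_\lambda$ is increasing in $\lambda$, it follows that $z_{np}\sim2\sqrt{np}$. Thus, for large $n$, we can write $z_{np}=\sqrt{4n+2}\,\cosh\phi_n$ with $\phi_n\to\log w$. The Plancherel--Rotach formula \cite[Thm.~8.22.9(b)]{Szego} implies that
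\[
\log\frac{\He_n(\sqrt{4n+2}\,\cosh\phi)}{\sqrt{n!}}=n\Big(\phi+\frac{1+e^{-2\phi}}2\Big)+O(\log n),
\]
uniformly for $\phi$ in compact subsets of $(0,\infty)$. It remains to note that $(1+w^{-2})/2=\sqrt p/w$.
\end{proof}

\begin{Cor}[Picard iteration]\label{cor:picard}
Let $M$ be a continuous local martingale in $\HH$ with $M(0)=0$. Let $\Sigma$ map a Hilbert space $\HH'$ into the bounded operators from $\HH$ to $\HH'$, and assume that it is $K$-Lipschitz for the operator norm. Put $Y_0\equiv y\in\HH'$ and $Y_k=y+\int\Sigma(Y_{k-1})\,dM$. Then, for $n\ge1$ and $p\ge2$,
\[
\|Y_n(t)-Y_{n-1}(t)\|_p\le\|\Sigma(y)\|\,K^{n-1}\,\frac{\He_n(z_{np})}{n!}\,\big\|\qv M(t)^{n/2}\big\|_p ,
\]
and the constant is optimal.
\end{Cor}

\begin{proof}
We may assume that $K>0$ and $\Sigma(y)\ne0$. The processes $(Y_k-Y_{k-1})/(\|\Sigma(y)\|K^{k-1})$ form a chain controlled by $\qv M$. For $\HH=\HH'=\R$, $\Sigma(x)=x$ and $y=1$, they are the iterated integrals of $M$.
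\end{proof}

\section{Real-valued martingales and arbitrary exponents}\label{sec:real}

We now allow any $p>0$, and still write $\nu=np$. By \eqref{eq:hermite}, the constants in \eqref{eq:CK} are determined by the possible laws of $M/\qv M^{1/2}$ under the measure with density proportional to $\qv M^{\nu/2}$. We show that only laws with at most three atoms need to be considered.

The equation $(L+\nu)u=0$ has the solutions
\[
u_0(x)={}_1F_1\big(-\tfrac\nu2;\tfrac12;\tfrac{x^2}2\big),\qquad u_1(x)=x\;{}_1F_1\big(\tfrac{1-\nu}2;\tfrac32;\tfrac{x^2}2\big),
\]
whose Wronskian is $1/\gamma$. Write
\[
u_0+iu_1=R\,e^{i\theta},
\]
with $R>0$, $\theta$ continuous and $\theta(0)=0$. Then $\theta$ is odd and $\theta'=1/(\gamma R^2)>0$.

The function $u_0$ has a positive zero. Otherwise the identity $(\gamma u_0')'=-\nu\gamma u_0$ would give $u_0'\le-c/\gamma$ on $[1,\infty)$ for some $c>0$, which is impossible for a positive function. Hence $\theta$ takes values larger than $\pi/2$, and the following family is not empty.

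\begin{Def}[Three-point laws]\label{def:three}
A triple $x_1<x_2<x_3$ is \emph{admissible} if the angles $\omega_1=\theta(x_2)-\theta(x_1)$ and $\omega_2=\theta(x_3)-\theta(x_2)$ satisfy
\[
\omega_1<\pi,\qquad\omega_2<\pi,\qquad\omega_1+\omega_2\ge\pi .
\]
Its \emph{law} is the probability measure proportional to
\begin{equation}\label{eq:law}
\frac{\sin\omega_2}{R(x_1)}\,\delta_{x_1}-\frac{\sin(\omega_1+\omega_2)}{R(x_2)}\,\delta_{x_2}+\frac{\sin\omega_1}{R(x_3)}\,\delta_{x_3}.
\end{equation}
We denote by $\mathcal P_\nu$ the set of laws of admissible triples.
\end{Def}

\begin{Thm}[Best constants for all exponents]\label{thm:three}
For every $n\ge1$ and $p>0$,
\[
c_{n,p}=\frac1{n!}\inf_{\rho\in\mathcal P_{np}}\|\He_n\|_{L^p(\rho)},\qquad
C_{n,p}=\frac1{n!}\sup_{\rho\in\mathcal P_{np}}\|\He_n\|_{L^p(\rho)} .
\]
\end{Thm}

\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

\begin{Rem}
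When $\omega_1+\omega_2=\pi$, the middle atom in \eqref{eq:law} disappears. These laws correspond to exit times from a region between two square root boundaries. For the other laws, the process is also stopped at a positive rate on a third boundary.

The proof uses the classical time change to an Ornstein--Uhlenbeck process, as in \cite{PP}. It also uses a trigonometric counterpart of the description of excessive functions by concavity \cite{DK}. The functions are trigonometric because the weight $\qv M^{\nu/2}$ acts as a negative discount rate.
\end{Rem}

\section{Technical proofs}\label{sec:proofs}

\begin{proof}[\bf Proof of Proposition \ref{prop:jumps}]
Burkholder's inequality \cite{Burk} states that $\|X(t)\|_q\le(q-1)\|[X](t)^{1/2}\|_q$ for $q\ge2$ and every Hilbert space valued martingale $X$ starting at $0$. By Doob's inequality, $X^*(t)=\sup_{s\le t}|X(s)|$ satisfies the same bound with $q$ in place of $q-1$. Both bounds extend to local martingales by localisation.

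Put $\nu=np$. We have $[I_k]^{1/2}\le I_{k-1}^*[M]^{1/2}$, and $\nu/k\ge2$ for $k\le n$. H\"older's inequality therefore gives
\[
\|I_k^*(t)\|_{\nu/k}\le\frac\nu k\,\|I_{k-1}^*(t)\|_{\nu/(k-1)}\,\big\|[M](t)^{1/2}\big\|_\nu ,
\]
where the norm of $I_0^*$ is $1$. Iterating proves the first inequality. For the second, use the constant $p-1$ instead of $p$ at the step $k=n$.

For optimality, it suffices by Fatou's lemma to consider $t=\infty$. Let $\kappa>\nu$, and let $\zeta$ satisfy $\P(\zeta>t)=t^{-\kappa}$ for $t\ge1$. The hazard rate of $\zeta$ is $\kappa/t$, so
\[
M(t)=(t\wedge\zeta-1)^+-\frac\zeta\kappa\,\mathbf 1_{\{\zeta\le t\}}
\]
is a martingale in the filtration generated by $\mathbf 1_{\{\zeta\le t\}}$. We have $[M](\infty)=\zeta^2/\kappa^2$ and $I_k(\zeta-)=(\zeta-1)^k/k!$. Hence, uniformly in $\kappa$,
\[
I_n^*(\infty)\ge\frac{\zeta^n}{n!}-O(\zeta^{n-1}),\qquad I_n(\infty)=\Big(1-\frac n\kappa\Big)\frac{\zeta^n}{n!}+O(\zeta^{n-1}).
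\]
As $\kappa\downarrow\nu$, the norm $\|\zeta^n\|_p$ tends to infinity, while $\|\zeta^{n-1}\|_p$ stays bounded. So the two constants cannot be smaller than $\nu^n/n!$ and $(1-1/p)\nu^n/n!$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:three}]
Let $f$ be one of the two functions $\pm|H_n|^p$, and put $\Lambda=\sup_{\rho\in\mathcal P_\nu}\int f\,d\rho$. By \eqref{eq:hermite}, we have to show that $\Lambda$ is the least constant such that
\begin{equation}\label{eq:goal}
\E\Big[\qv M(t)^{\nu/2}f\big(M(t)/\qv M(t)^{1/2}\big)\Big]\le\Lambda\,\E\qv M(t)^{\nu/2}
\end{equation}
whenever $\E\qv M(t)^{\nu/2}<\infty$.

\medskip
\emph{Step 1: tent functions.}
For a continuous, piecewise smooth function $g$ with compact support, let $\sigma_g$ be the signed measure $\gamma\,(L+\nu)g$, taken in the sense of distributions. For continuous and piecewise smooth $w$, integration by parts gives
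\begin{equation}\label{eq:green}
\int w\,d\sigma_g=\int\gamma g\,(L+\nu)w ,
\end{equation}
where $(L+\nu)w$ is also understood as a measure.

To an admissible triple we associate the \emph{tent}
\[
g=\begin{cases}
R\,\sin\omega_2\,\sin(\theta-\theta(x_1))&\text{on }[x_1,x_2],\\
R\,\sin\omega_1\,\sin(\theta(x_3)-\theta)&\text{on }[x_2,x_3],\\
0&\text{elsewhere.}
\end{cases}
\]
It is continuous, positive on $(x_1,x_3)$, and solves $(L+\nu)g=0$ off the three points. Computing the jumps of $\gamma g'$ with $\gamma R\theta'=1/R$, we find that $\sigma_g$ is the measure \eqref{eq:law}.

\medskip
\emph{Step 2: no constant smaller than $\Lambda$ is possible.}
Fix an admissible triple with law $\rho$, and scale its tent so that $g\le1$. The process $Z(s)=e^{-s/2}W(e^s)$, $s\ge0$, is a stationary Ornstein--Uhlenbeck process with generator $L/2$. It is reversible for the standard Gaussian law $\Gamma$. Let $\ell$ be its local time at $x_2$, and put
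\[
\kappa=\frac{g'(x_2+)-g'(x_2-)}{2g(x_2)}\ge0 .
\]

Using independent auxiliary variables, define a stopping time $S$ as follows. With conditional probability $1-g(Z(0))$, put $S=0$. Otherwise, let $S$ be the first time at which $Z$ leaves $(x_1,x_3)$ or $\kappa\ell$ exceeds a standard exponential variable.

By the It\^o--Tanaka formula, the process $e^{\nu s/2-\kappa\ell(s)}g(Z(s))$, stopped when $Z$ leaves $(x_1,x_3)$, is a martingale. So $g$ is an eigenfunction, with eigenvalue $e^{-\nu s/2}$, of the semigroup of the killed process. This semigroup is symmetric with respect to $\Gamma$, and therefore
\begin{equation}\label{eq:qsd}
\P(Z(s)\in dx,\ S>s)=e^{-\nu s/2}g(x)\,\Gamma(dx),\qquad s\ge0 .
\end{equation}
Let $m=\int g\,d\Gamma=\P(S>0)$. For smooth $w$, Dynkin's formula on $[s,S]$, together with \eqref{eq:qsd} and \eqref{eq:green}, gives
\[
\E[w(Z(S));\,S>s]=e^{-\nu s/2}\int\Big(w+\frac1\nu Lw\Big)g\,d\Gamma=m\,e^{-\nu s/2}\int w\,d\rho .
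\]
The constant in the last expression is identified by taking $w=1$. Thus, conditionally on $S>0$, the time $S$ is exponential with parameter $\nu/2$, and $Z(S)$ is independent of it with law $\rho$.

For the bounded stopping time $\tau=\exp(S\wedge s)$ of $W$, we obtain
\[
\E\big[\tau^{\nu/2}f(W(\tau)/\sqrt\tau)\big]=\frac{m\nu s}2\int f\,d\rho+O(1),\qquad\E\tau^{\nu/2}=\frac{m\nu s}2+O(1)
\]
as $s\to\infty$. The bounded terms come from the events $\{S=0\}$ and $\{S>s\}$. Hence any constant which can replace $\Lambda$ in \eqref{eq:goal} is at least $\int f\,d\rho$.

\medskip
\emph{Step 3: construction of a supersolution.}
To prove \eqref{eq:goal} we may assume that $\Lambda<\infty$. Fix $K>0$ and $\eta\in(0,1)$. We construct a continuous, piecewise smooth function $u$ on $[-K,K]$ such that
\begin{equation}\label{eq:super}
u\ge f-\Lambda-\eta\ \text{ on }[-K,K],\qquad(L+\nu)u\le0\ \text{ on }(-K,K).
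\end{equation}

Take a grid $-K=y_0<\dots<y_N=K$ along which the increments of $\theta$ are smaller than $\pi$. Let $\mathcal V$ be the space of continuous functions on $[-K,K]$ which solve $(L+\nu)u=0$ between nodes. On each cell, such a function is a combination of $R\cos\theta$ and $R\sin\theta$. It follows that its values at the nodes can be prescribed freely and determine it, and that this interpolation preserves order. We take the grid so fine that the interpolant of $f-\Lambda$ is within $\eta$ of $f-\Lambda$. It then suffices to find $u\in\mathcal V$ with $(L+\nu)u\le0$ and $u\ge f-\Lambda$ at the nodes.

For $0<i<N$, let $e_i\in\mathcal V$ equal $1$ at $y_i$ and $0$ at the other nodes, and extend it by $0$ to $\R$. By \eqref{eq:green}, the conditions on $u$ form the finite linear system
\[
u(y_j)\ge f(y_j)-\Lambda\quad(0\le j\le N),\qquad\int u\,d\sigma_{e_i}\le0\quad(0<i<N).
\]
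By Farkas' lemma, it has a solution if $\int(f-\Lambda)\,d\sigma_g\le0$ for every $g$ in the cone
\[
\mathcal K=\big\{g\in\operatorname{span}(e_1,\dots,e_{N-1}):\ g\ge0,\ \sigma_g\ge0\big\}.
\]
This cone is polyhedral and pointed, so it suffices to consider a function $g$ spanning an extreme ray.

The restriction of $g$ to a component of $\{g>0\}$, extended by $0$, again belongs to $\mathcal K$. Indeed, its measure agrees with $\sigma_g$ inside the component and has non-negative atoms at the endpoints. By extremality, $\{g>0\}$ is a single interval $(x_1,x_3)$.

Suppose that this interval contains $j$ nodes, and that $\sigma_g$ charges at least two of them. Consider the combinations $\tilde g$ of the corresponding $j$ functions $e_i$ for which $\sigma_{\tilde g}$ has no atom at the uncharged nodes of $(x_1,x_3)$. They form a space of dimension at least $2$, and $g\pm\tilde g\in\mathcal K$ for all small $\tilde g$ in this space. This contradicts extremality.

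Hence there is a point $x_2\in(x_1,x_3)$ such that $g$ solves $(L+\nu)g=0$ on $(x_1,x_2)$ and on $(x_2,x_3)$. Since $g$ vanishes at $x_1$ and $x_3$ and is positive between them, we have $\omega_1,\omega_2<\pi$, and $g$ is a positive multiple of the function displayed in Step 1. The condition $\sigma_g(\{x_2\})\ge0$ then gives $\omega_1+\omega_2\ge\pi$. So $\sigma_g$ is a positive multiple of an element of $\mathcal P_\nu$, and $\int(f-\Lambda)\,d\sigma_g\le0$ by the definition of $\Lambda$. This proves that \eqref{eq:super} has a solution.

\medskip
\emph{Step 4: proof of \eqref{eq:goal}.}
Fix $x_*$ with $\pi/2<\theta(x_*)<\pi$. The triple $(-x_*,0,x_*)$ is admissible, and its law $\rho_*$ charges $0$. Let $K>x_*$, and let $u$ satisfy \eqref{eq:super}. By \eqref{eq:green}, we have $\int u\,d\rho_*\le0$. Together with the lower bound on $u(\pm x_*)$, this gives $u(0)\le C_0$, where $C_0$ depends on neither $K$ nor $\eta$.

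Let $\varepsilon>0$, $T=\varepsilon+\qv M$ and $Y=M/\sqrt T$. Let $\tau_K$ be the minimum of $t$ and the exit time of $Y$ from $(-K,K)$. By the It\^o--Tanaka formula and \eqref{eq:super}, the process $T^{\nu/2}u(Y)$ stopped at $\tau_K$ is a local supermartingale. It is dominated by a multiple of the integrable variable $T(t)^{\nu/2}$, so it is a supermartingale. Hence
\[
\E\Big[T(\tau_K)^{\nu/2}\big(f(Y(\tau_K))-\Lambda-\eta\big)\Big]\le C_0\,\varepsilon^{\nu/2}.
\]
For $\varepsilon\le1$, the integrand is bounded in absolute value by a constant times
\[
1+\qv M(t)^{\nu/2}+\sup_{s\le t}|M(s)|^\nu ,
\]
which is integrable by the Burkholder--Davis--Gundy inequality. Letting $\eta\downarrow0$, then $K\uparrow\infty$, and finally $\varepsilon\downarrow0$, we obtain \eqref{eq:goal}.
\end{proof}

\end{document}
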